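\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\dd}{\partial}
\newcommand{\db}{\bar{\partial}_b}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Non-analytic congruences in closed form]{Non-analytic congruences in
closed form and null electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives short proofs of two theorems of Holland and Sparling on
shear-free rotating null congruences in Minkowski space. First, such a
congruence need not be analytic. We write down the rays of an example in
closed form, with its rotation prescribed along a null line; the verification
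uses only Fourier series and the inverse function theorem. Second, each such
congruence locally carries null electromagnetic fields, parametrized by
boundary values of holomorphic functions of two variables. An independent last
section constructs a one-sided relative CR embedding which is two-sided at
none of its points, answering a question of the same authors.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let an open subset of Minkowski space $(\MM,g)$ be smoothly foliated by null
geodesics, called rays, with tangent field $k$. The bilinear form
$g(\nabla_Xk,X')$ descends to the plane bundle $k^\perp/k$, where its
trace-free symmetric part is the {\it shear} of the congruence and its skew
part is the {\it rotation}. The congruence is {\it shear-free} if the shear is
zero, {\it rotating} if the rotation is nowhere zero, and {\it analytic} if
the direction of $k$ is real-analytic.

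A real $2$-form $F$ is an electromagnetic field if $dF=d{\star F}=0$. It is
{\it adapted to $k$} if $F=k^\flat\wedge\xi^\flat$ for some $\xi\perp k$.
Where $F\ne0$, this says that $F$ is null with principal null direction $k$.

Analytic shear-free congruences come from complex surfaces in $\C\PP^3$ by
Kerr's theorem (\cite{Penrose}, \cite{CoxFlaherty}), and they carry adapted
fields by Robinson's theorem \cite{Robinson}. Smooth ones correspond to CR
submanifolds of a hyperquadric (\cite{HS}, \cite{BairdWood},
\cite{BairdEastwood}). Penrose \cite{Penrose} suggested that non-analytic
examples occur only without rotation, and Tafel \cite{Tafel} reduced the
search for rotating ones to a boundary problem for holomorphic functions.
Holland and Sparling \cite{HS} constructed a rotating example, and also
described the fields adapted to any smooth shear-free rotating congruence.

This paper reproves both results. First, we construct non-analytic shear-free
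rotating congruences (Theorem \ref{nonanalytic}), along with the corresponding
essential one-sided embeddings (Theorem \ref{essential}). Our complex surface
$Y=h(B)A$ has the form $z=wg(u)$ used in \cite{HS}, written in another affine
chart. In \cite{HS} its intersection with the hyperquadric is found
implicitly, using a special flat function, an auxiliary ellipsoid and
Whitney's extension theorem. A Levi form computation, Lewy's extension
theorem, the twistor correspondence and Kerr's theorem then lead to the
congruence. The new observation here is that dividing one coordinate by
$\sqrt{\im h}$ parametrizes the intersection explicitly. The rays can then be
written down, and their rotation along one line is $\im h$ itself, which can
be prescribed. None of the tools just listed is needed. The parameter
$B=s+i|\zeta|^2$, which folds $\R^3$ onto a half-plane, is the one in Lewy's
unsolvable equation \cite{Lewy57}.

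Second, we prove local existence of adapted fields, describe their freedom,
and give the criterion for global existence (Theorem \ref{localexistence}).
The mechanism here is not new. Null fields of the form $dA\wedge dB$ go back
to Bateman \cite{Bateman}; for their relation to CR embeddings see Tafel
\cite{Tafel}, who treats local existence, Jacobowitz \cite{Jacobowitz}, and
Nurowski and Trautman \cite{NT}. We only shorten the argument, by centering
the coordinates at the given point so that the embedding in $\C^2$ is visible
at once. As in \cite{HS}, the description of the freedom uses Lewy's extension
theorem. Nothing from \cite{HS} is assumed.

Section \ref{nowheresection}, on which the rest does not depend, settles the
question left open at the end of \cite[\S4]{HS}.

\section{CR manifolds and one-sided embeddings}

A CR structure on a $3$-manifold $N$ is a complex line field $T^{0,1}N$,
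locally spanned by a vector field $L$ with $L,\bar L$ independent. It is
{\it strictly pseudoconvex} if $L,\bar L,[L,\bar L]$ are independent. A CR
function is a solution of $Lf=0$. A $(2,0)$-form is a complex $2$-form $H$
with $i_LH=0$, and on such forms $\db=d$. On a real hypersurface of $\C^2$,
one takes for $L$ a tangent field annihilating both coordinate functions.

\begin{definition}[\cite{HS}]
Let $Q$ be a real hypersurface in a complex manifold. A CR submanifold
$N\subset Q$ is a two-sided relative embedding if $N=Z\cap Q$ for a complex
submanifold $Z$, and a one-sided relative embedding if this holds for a
complex submanifold $Z$ with boundary $N$. A one-sided relative embedding is
essential if it is not two-sided.
\end{definition}

The following classical theorem is used only in Section \ref{localsection}.
See \cite{Lewy56}, and \cite[Chapter VII]{BER} for boundary regularity and
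uniqueness.

\begin{theorem}[Lewy]\label{lewy}
Let $S\subset\C^2$ be a smooth strictly pseudoconvex hypersurface and
$p\in S$. Each germ at $p$ of a smooth CR function on $S$ is the boundary
value of a unique germ which is holomorphic on the pseudoconvex side of $S$
and smooth up to $S$.
\end{theorem}

\section{An explicit one-sided embedding}\label{essentialsection}

Let $Q'\subset\C\PP^3$ be the hyperquadric
$|z_0|^2+|z_1|^2=|z_2|^2+|z_3|^2$. In the affine chart
$[B+i:Y-iA:B-i:Y+iA]$ it becomes
$$Q=\{(A,B,Y)\in\C^3:\ \im(B-Y\bar A)=0\}.$$

Let $\omega(s)=\sum_{n\in\mathbb Z}c_ne^{ins}$ be any smooth positive
$2\pi$-periodic function, and put
$$h(B)=i\Bigl(c_0+2\sum_{n\ge1}c_ne^{inB}\Bigr),\qquad \im B\ge0.$$
Since the $c_n$ decrease rapidly, $h$ is smooth on the closed half-plane and
satisfies $dh=h'(B)\,dB$ there. Its imaginary part is the Poisson integral of
$\omega$, so it is positive and equals $\omega$ on the real axis. For
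$\zeta\in\C$ set
\begin{equation}\label{param}
A=\frac{\zeta}{\sqrt{\im h(B)}},\qquad Y=h(B)A.
\end{equation}
Then $\im(Y\bar A)=|A|^2\im h(B)=|\zeta|^2$, so that
\begin{equation}\label{key}
\im(B-Y\bar A)=\im B-|\zeta|^2.
\end{equation}
Thus \eqref{param}, with
\begin{equation}\label{fold}
B=s+i|\zeta|^2,\qquad (s,\zeta)\in\R\times\C,
\end{equation}
parametrizes a smooth $3$-manifold $N_\omega\subset Q$.

\begin{theorem}\label{essential}
$N_\omega$ is a one-sided relative embedding. It is essential if $\omega$ is
not analytic at $0$, for instance if $\omega(s)=1+\exp(-1/\sin^2s)$.
\end{theorem}

\begin{proof}
The map $(\zeta,B)\mapsto(A,B)$ is a diffeomorphism of
$\C\times\{\im B\ge0\}$. Let $Z$ be the graph of $Y=h(B)A$ over the image of
the region $\im B\ge|\zeta|^2$. This is a complex surface with smooth boundary
$N_\omega$, and $Z\cap Q=N_\omega$ by \eqref{key}.

A two-sided extension would be a complex surface containing $N_\omega$. Its
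tangent plane at the origin would be the complex span of $T_0N_\omega$, namely
$Y=h(0)A$, so it would locally be a holomorphic graph $Y=\Phi(A,B)$. Applying
$\dd/\dd\zeta$ at $\zeta=0$ to the identity $\Phi(A,B)=h(B)A$ on $N_\omega$
gives $\Phi_A(0,s)=h(s)$. Then $\omega(s)=\im\Phi_A(0,s)$ is analytic at $0$.
\end{proof}

\section{Null geodesic congruences}

This section derives the classical equations behind Kerr's theorem (cf.\
\cite{CoxFlaherty}, \cite{NT}). Take coordinates $u,v\in\R$ and $w\in\C$ on
$\MM$ with $g=2(du\,dv-dw\,d\bar w)$. Any field of null directions avoiding
$\dd_u$ is spanned by
$$k=\dd_v-Y\dd_w-\bar Y\dd_{\bar w}+|Y|^2\dd_u$$
for a unique complex function $Y$, and is analytic exactly when $Y$ is. Put
$$m=\dd_{\bar w}-Y\dd_u.$$
Then $g(k,m)=g(m,m)=0$ and $g(m,\bar m)=-1$, so $m,\bar m$ is a null frame of
the complexification of $k^\perp/k$.

\begin{lemma}\label{kerr}
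The field $k$ is tangent to a shear-free null geodesic congruence if and only
if $kY=mY=0$. The rotation is then, up to a constant factor,
$\rho=\im(\bar mY)$.
\end{lemma}

\begin{proof}
Differentiating the components of $k$ gives
$$\nabla_Xk=-(XY)\,\bar m-(X\bar Y)\,m.$$
So $k$ is geodesic exactly when $kY=0$. The shear is $g(\nabla_mk,m)=mY$, and
the skew part is $g(\nabla_{\bar m}k,m)-g(\nabla_mk,\bar m)=2i\rho$.
\end{proof}

{\bf Remark.} When $kY=mY=0$, one has
\begin{equation}\label{brackets}
[k,m]=(m\bar Y)\,m,\qquad [m,\bar m]=2i\rho\,\dd_u.
\end{equation}
Hence a multiple of $m$ commutes with $k$, and is a connecting vector in the
sense of \cite[\S1]{HS}.

\medskip
The twistor coordinates of the ray through a point are $Y$ and
\begin{equation}\label{incidence}
A=w+vY,\qquad B=u+\bar wY.
\end{equation}
Both $k$ and $m$ annihilate $dw+Y\,dv$ and $du+Y\,d\bar w$. Therefore, for any
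function $Y$,
\begin{equation}\label{derivs}
XA=v\,XY,\qquad XB=\bar w\,XY\qquad\text{for }X=k,m.
\end{equation}

\section{Non-analytic congruences}

Let $A,B,Y$ be the functions of $(s,\zeta)$ given by \eqref{param} and
\eqref{fold}. By \eqref{key}, $B-Y\bar A$ is real. So for each $(s,\zeta)$ the
equations
\begin{equation}\label{rays}
w=A-vY,\qquad u=B-Y\bar A+v|Y|^2
\end{equation}
define a line in $\MM$, parametrized by $v$. Its tangent is the null vector
$k$ determined by $Y$, and \eqref{incidence} holds along it.

\begin{lemma}\label{prescribed}
Near the origin, the lines \eqref{rays} form a smooth shear-free congruence.
On the axis $v=w=0$ its rotation is $\rho=\omega(u)$.
\end{lemma}

\begin{proof}
Where $\zeta=v=0$ we have $A=Y=w=0$, $u=s$, and
\begin{equation}\label{axis}
du=ds,\qquad dw=dA=\frac{d\zeta}{\sqrt{\omega(s)}},\qquad dY=h(s)\,dw.
\end{equation}
Hence $(s,\zeta,v)\mapsto(u,w,v)$ is a local diffeomorphism, and the lines
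foliate a neighborhood of the origin. There $A,B,Y$ become smooth functions,
constant along the rays; in particular $kY=0$.

Apply $m$ to $Y=h(B)A$. By \eqref{derivs},
$$mY=\bigl(v\,h(B)+\bar wA\,h'(B)\bigr)\,mY.$$
The factor in parentheses vanishes at the origin, so $mY=0$ nearby, and the
congruence is shear-free by Lemma \ref{kerr}. On the axis $\bar m=\dd_w$, so
\eqref{axis} gives $\rho=\im h(u)=\omega(u)$.
\end{proof}

Since $\omega(0)>0$, this congruence is rotating near the origin. If it is
analytic there, then so is $\rho$, and hence $\omega$ is analytic at $0$.
Choosing any $\omega$ which is not, we obtain:

\begin{theorem}\label{nonanalytic}
There are smooth shear-free rotating null geodesic congruences in Minkowski
space which are not analytic.
\end{theorem}

\section{Null electromagnetic fields}

The plane $\Pi$ spanned by $k$ and $m$ is totally null, so
$k^\flat\wedge m^\flat$ is an eigenform of $\star$. Orient $\MM$ so that the
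eigenvalue is $-i$. This condition distinguishes $\Pi$ from $\bar\Pi$, the
only other totally null plane containing $k$. Thus $\Pi$ is the same in all
coordinate systems related by proper Poincar\'e transformations.

The multiples $G$ of $k^\flat\wedge m^\flat$ are exactly the $2$-forms
annihilated by contraction with $\Pi$. Their real parts $F$ are exactly the
forms $k^\flat\wedge\xi^\flat$ with $\xi\perp k$, and $\star G=-iG$ gives
$G=F+i\,{\star F}$. We may therefore identify the adapted electromagnetic
fields with the {\it closed $2$-forms $G$ annihilated by $\Pi$}.

Now let $k$ be any shear-free congruence and $p$ a point of its domain. Choose
the coordinates so that $p$ is the origin and $Y(p)=0$, and define $A,B$ by
\eqref{incidence}.

\begin{lemma}\label{embed}
Near $p$, the forms $dA,dB$ are a basis of the annihilator of $\Pi$. The map
$(A,B)$ is constant along the rays and embeds the slice $v=0$ as a
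hypersurface $S\subset\C^2$, with $T^{0,1}S$ spanned by the image of $m$. If
$k$ is rotating, then $S$ is strictly pseudoconvex.
\end{lemma}

\begin{proof}
By Lemma \ref{kerr} and \eqref{derivs}, both $k$ and $m$ annihilate $A$ and
$B$. At $p$ we have $dA=dw$ and $dB=du$. Since $m$ is tangent to the slice,
this proves the first two statements. The last follows from \eqref{brackets}.
\end{proof}

Let $N$ be the space of rays. It is a $3$-manifold, possibly non-Hausdorff,
with these slices as charts. By the lemma $\Pi$ is invariant along the rays,
so $\Pi/k$ descends to a CR structure on $N$, locally that of $S$. The
functions $(A,B,Y)$ realize $N$ locally as a CR submanifold of $Q$, because
$B-Y\bar A=u-v|Y|^2$ is real.

\begin{lemma}\label{descent}
Pullback is a bijection from the $\db$-closed $(2,0)$-forms on $N$ to the
fields adapted to $k$. Under it, zeros correspond to zeros.
\end{lemma}

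\begin{proof}
Pullback by the submersion onto $N$ is pointwise injective and commutes with
$d$. A $2$-form on $N$ has type $(2,0)$ exactly when its pullback is
annihilated by $\Pi$. Finally, an adapted field satisfies $i_kG=0$ and
$\mathscr L_kG=i_k\,dG+d\,i_kG=0$, so it is a pullback, the rays being
connected.
\end{proof}

\section{Local existence}\label{localsection}

\begin{theorem}\label{localexistence}
Let $k$ be a smooth shear-free rotating congruence, and let $p,A,B,S$ be as in
Lemma \ref{embed}.

1. Near $p$, the form $dA\wedge dB$ is a nowhere vanishing null
electromagnetic field adapted to $k$.

2. The germs at $p$ of adapted fields are exactly the forms
$\Phi(A,B)\,dA\wedge dB$, where $\Phi$ is holomorphic on the pseudoconvex side
of $S$ and smooth up to $S$.

3. A nonzero (respectively, nowhere vanishing) adapted field exists globally
if and only if $N$ carries a nonzero (respectively, nowhere vanishing)
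$\db$-closed $(2,0)$-form.
\end{theorem}

\begin{proof}
The form $dA\wedge dB$ is closed, and by Lemma \ref{embed} it spans the
$2$-forms annihilated by $\Pi$. This proves 1. A multiple $f\,dA\wedge dB$ is
closed if and only if $df\wedge dA\wedge dB=0$, that is, $kf=mf=0$. This says
that $f$ is the pullback of a CR function on $S$. Smooth boundary values of
holomorphic functions are CR, and Theorem \ref{lewy} is the converse, which
proves 2. Statement 3 is contained in Lemma \ref{descent}.
\end{proof}

{\bf Remark.} Rotation is needed only for 2. Since $Y$ is itself a CR function
on $S$, it also extends to the pseudoconvex side. The graph of the extension
is, locally, the complex surface $Z$ with boundary $N$ of \cite{HS}, and 2
identifies the adapted fields with the holomorphic $2$-forms on $Z$ that are
smooth up to $N$.

\section{A nowhere two-sided embedding}\label{nowheresection}

The manifold $N_\omega$ is two-sided away from the curve $\zeta=0$. Holland
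and Sparling ask whether two-sidedness can fail at every point. We show that
it can, by the classical device of a lacunary series. The one complication is
that the domain depends on the sum of the series.

\begin{theorem}\label{nowhere}
There is a compact strictly pseudoconvex one-sided relative embedding
$N\subset Q'$ such that no nonempty open subset of $N$ lies in a complex
surface without boundary.
\end{theorem}

\begin{proof}
Use the affine chart $(x,t)\in\C^2\times\C$ in which $Q'$ is $|x|^2=1+|t|^2$.
If $f:\C^2\to\C$ is smooth with sufficiently small $C^2$ norm, then
$|x|^2-|f|^2$ has positive definite Hessian. Hence
$$K_f=\{x:\ |x|^2\le1+|f(x)|^2\}$$
is a compact, smoothly bounded, strongly convex body. For a unit vector $a$,
let $H_f(a)=\max_{x\in K_f}\re\langle x,a\rangle$, where
$\langle x,a\rangle=x_1\bar a_1+x_2\bar a_2$. Any two such small functions
satisfy
\begin{equation}\label{support}
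|H_f-H_{\tilde f}|\le\sup|f-\tilde f|.
\end{equation}
Indeed, the radii $R,\tilde R\ge1$ of the two bodies in any direction $a$ obey
$R^2-\tilde R^2=|f(Ra)|^2-|\tilde f(\tilde Ra)|^2$. By smallness,
$2|R-\tilde R|\le\sup|f-\tilde f|+|R-\tilde R|$, so each body lies within
distance $\sup|f-\tilde f|$ of the other.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. Then $E(\tau)=\chi(\re\tau)e^\tau$ and each of its derivatives
are bounded on $\C$. Fix a dense sequence $(a_j)_{j\ge5}$ of unit vectors and
a large number $q$. Starting from $f_4=0$, define
$$\ell_j(x)=\langle x,a_j\rangle-H_{f_{j-1}}(a_j),\qquad
f_j=f_{j-1}+q^{-j^2}E(q^{2j}\ell_j).$$
The $j$th increment has $C^r$ norm at most $C_rq^{2rj-j^2}$, where $C_r$
depends only on $r$ and $E$. So for large $q$ all the $f_j$ are as small in
$C^2$ as required, and they converge in $C^\infty$ to a function $f$. Put
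$K=K_f$. By \eqref{support},
\begin{equation}\label{touch}
\Bigl|\max_K\re\ell_j\Bigr|\le e^2\sum_{n\ge j}q^{-n^2}\le q^{-2j}.
\end{equation}
Every cutoff therefore equals $1$ on $K$, where
$f=\sum_j q^{-j^2}\exp(q^{2j}\ell_j)$. Thus $f$ is holomorphic inside $K$. Its
graph over $K$ is a complex surface with boundary, which meets $Q'$ exactly in
the graph $N$ over $\dd K$. Strong convexity makes $N$ strictly pseudoconvex.

Let $p_j\in\dd K$ be the point with outward normal $a_j$, where the maximum in
\eqref{touch} is attained. These points are dense in $\dd K$, since the Gauss
map is a homeomorphism. Let $D_j$ be the holomorphic derivative in the
direction $a_j$. By \eqref{touch}, for large $q$ and all $j$,
\begin{equation}\label{growth}
|D_j^{\,j}f(p_j)|\ \ge\ e^{-1}q^{j^2}-e\sum_{n\ne j}q^{j^2-(n-j)^2}
\ \ge\ \tfrac13q^{j^2}.
\end{equation}

Suppose that a complex surface contains $N$ near $(p,f(p))$. As in Theorem
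\ref{essential}, it is locally a holomorphic graph $t=\Phi(x)$, and $f-\Phi$
vanishes on $\dd K$ near $p$. At these points its differential is complex
linear and zero on a real hyperplane, hence zero. By induction, all
derivatives of $f-\Phi$ vanish there. Cauchy's estimates for $\Phi$ now give
$|D_j^{\,j}f(p_j)|\le C^{j+1}j!$ for the infinitely many $p_j$ near $p$,
contradicting \eqref{growth}.
\end{proof}

\end{document}
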